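# A short proof of the stability of join the shortest queue networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bramson proved that subcritical join the shortest queue networks are stable under every non-idling service discipline, with interarrival and service times that need only have finite means. We give a short, elementary proof under the same hypotheses. Two pigeonhole arguments replace his Lyapunov function: some queue-length level is rarely crossed, and a short queue holding much work has a gap in its list of job sizes. The resulting estimate also gives his uniform tightness theorem for families of networks.

## 1. Introduction

### The model

We use the model of Bramson [1]. There are $N$ single-server queues and $K$ independent renewal arrival streams, with rates $\alpha_k\in(0,\infty)$. An arrival from stream $k$ draws a nonempty *selection set* $A\subseteq\{1,\dots,N\}$ with probability $p_{k,A}$, and is called a *potential arrival* at each queue in $A$. It joins a queue $n\in A$ with the fewest jobs, ties being broken by any rule. It then draws a service time with law $F_{k,A,n}$ and mean $m_{k,A,n}\in(0,\infty)$. These draws are independent of the past. Simultaneous events are processed one at a time.

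The discipline is *non-idling*: each nonempty queue divides service at total rate 1 among its jobs, in a way that may depend on the whole state.

The state $X(t)$ is a right-continuous strong Markov process. It records the residual interarrival times and, for each job, its queue, rank, stream, selection set, age, residual service time and service rate. Let $Z_n$ be the number of jobs at queue $n$, and $W_n$ the sum of their residual service times. Let $S_k$ be $\alpha_k$ times the residual interarrival time of stream $k$. The *size* of a state is
$$|x|=\sum_n\big(Z_n(x)+W_n(x)\big)+\sum_k S_k(x).$$

As in [1, 5], the network is of one of two types.

- *Class independent:* $F_{k,A,n}$ depends only on $n$. Put $c_n=1/m_{k,A,n}$ and $\beta_{k,A}=1$.
- *Station independent:* $F_{k,A,n}$ depends only on $(k,A)$. Put $c_n=1$ and $\beta_{k,A}=m_{k,A,n}$.

In both cases $c_nm_{k,A,n}=\beta_{k,A}$. The network is *subcritical* if, for some $\rho<1$,
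$$\sum_k\sum_{A\subseteq B}\alpha_kp_{k,A}\beta_{k,A}\le\rho\sum_{n\in B}c_n\qquad\text{for all }B\subseteq\{1,\dots,N\}.\tag{S}$$
Let $m^{\max}$ and $m^{\min}$ be the largest and smallest mean service times. Bramson's other hypothesis is that, for some integer $\Gamma\ge0$ and some strictly positive function $h$,
$$P_x\big(\text{at most $\Gamma$ potential arrivals at $n$ in }(0,m^{\max}t]\big)\ge h(t)\qquad\text{for all }x,n,t.\tag{H}$$

### Previous results

Foss and Chernova [5] proved stability for FIFO service and one renewal stream, using fluid limits. For Poisson arrivals and exponential service times, see Foley and McDonald [4] and Cruise, Jonckheere and Shneer [2]. Dai, Hasenbein and Kim [3] treat related networks with feedback. For arbitrary disciplines, the result is the following. Here $\|\cdot\|$ is Bramson's Lyapunov function, which we recall in Section 5.

**Theorem A** (Bramson [1, Theorems 1.1 and 1.2]). *Assume (S) and (H).*

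1. *There are $M$ and $C$ such that $E_x\inf\{t\ge1:\|X(t)\|\le M\}\le C(\|x\|\vee1)$ for all $x$.*
2. *If the sets $\{x:\|x\|\le M\}$, $M>0$, are petite, then $X$ is positive Harris recurrent.*

I know of no proof in this generality other than the original one [1, Sections 3–5]. It first constructs a static routing by a variational argument. From this it builds a three-part Lyapunov function with three auxiliary functions and a hierarchy of constants. It then estimates the drift and jumps of that function and iterates a stopping rule with three cases. A further argument [1, Section 6] gives uniform tightness of the equilibria.

### What is new

The contribution of this paper is a simpler proof. It uses no Lyapunov function, static routing or fluid limit. We prove the following statement, from which Theorem A follows at once. Its bound is linear in the initial workload, whereas $\|x\|$ grows superlinearly in each residual service time.

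**Theorem 1.** *Assume (S) and (H). There are $M$ and $C$ such that, for all $x$ and all $\delta\ge0$,*
$$E_x\inf\{t\ge\delta:|X(t)|\le M\}\le2\delta+C(1+|x|).$$

We show that, up to any bounded stopping time, the process spends only a small fraction of its expected time in large states, apart from a term linear in $|x|$. Stopping at the return time gives the theorem. In Section 6, stopping at a fixed time gives Bramson's uniform tightness theorem [1, Theorem 1.3].

Several ideas are inherited. The fact that long queues receive only jobs whose whole selection set is long underlies condition (S) in [5]. The harmonic series in Section 3 plays the role of a logarithm in Bramson's Lyapunov function. The use of (H) to force service of large jobs along an increasing sequence of thresholds comes from [1, Section 5]. No result of [1] is used. The only external theorem is the standard Meyn–Tweedie criterion, needed here, as in [1], to pass from return times to Harris recurrence.

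## 2. Preliminaries

Changing the unit of time changes $|x|$ by at most a constant factor, so we take $m^{\max}=1$. Put
$$\kappa=1/m^{\min},\qquad\alpha=\sum_k\alpha_k,\qquad\Delta=\max_n\sum_k\sum_{A\ni n}p_{k,A}.$$
Then $1\le c_n\le\kappa$ and $1/\kappa\le\beta_{k,A}\le1$. For $b\ge0$, let $\eta(b)$ be the maximum of $E(\zeta/E\zeta-b)^+$ as $\zeta$ ranges over the finitely many interarrival and service time laws. Then $\eta(b)\to0$ as $b\to\infty$.

Fix an initial state $x$ and a bounded stopping time $T$, and write $E=E_x$. For a set $G$ of states, put
$$\nu(G)=E\int_0^T\mathbf 1\{X(t)\in G\}\,dt.$$
The letter $R$ denotes any quantity bounded by $C(1+|x|)$. The constant $C$ may depend on the network and on the parameters $\varepsilon,L,a,b$ below, **but not on $x$ or $T$**.

Number the arrivals in the order in which they are processed. Arrival $i$ occurs at time $t_i$ and has service time $\sigma_i$, and the next arrival in its stream occurs at $t_i+\xi_i$. Call a random set $I$ of arrivals *predictable* if the event $\{i\in I\}$ is determined by the history just before $i$ is processed. This history includes $t_i$ and the stream of $i$, but not its selection set, $\sigma_i$ or $\xi_i$. For example, $\{i:t_i\le T\}$ is predictable.

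The first lemma is the usual truncation argument from the elementary renewal theorem.

**Lemma 2.** *Let $I$ be a predictable set of arrivals from stream $k$. Suppose their times are covered by $J$ closed intervals of total length $D$, where the intervals and their number may be random. Then, for $b>0$,*
$$(1-\eta(b))\,E|I|\le\alpha_kED+b\,EJ.$$

*Proof.* The intervals $[t_i,\,t_i+\min(\xi_i,b/\alpha_k))$, $i\in I$, are disjoint. They lie in the covering intervals once these are extended to the right by $b/\alpha_k$. Hence
$$\sum_{i\in I}\min(\alpha_k\xi_i,b)\le\alpha_kD+bJ.$$
Given the history before arrival $i$, its summand has mean at least $1-\eta(b)$. Take expectations. ∎

Let $\Lambda_k$ be the expected number of arrivals from stream $k$ in $(0,T]$, and let $\Lambda=\sum_k\Lambda_k$. Apply the lemma to the single interval $[0,T]$, with $\eta(b)\le1/2$. This gives
$$\Lambda_k\le2\alpha_kET+R,\qquad\Lambda\le2\alpha ET+R.\tag{1}$$
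Mean service times are at most 1, so conditioning on the history before each arrival gives, for every $b\ge0$,
$$E\sum_{t_i\le T}(\sigma_i-b)^+\le\eta(b)\Lambda\le2\eta(b)\,\alpha ET+R.\tag{2}$$
Between arrival $i$ of stream $k$ and the next arrival of that stream, $S_k$ exceeds $b$ for a time $(\alpha_k\xi_i-b)^+/\alpha_k$. The same conditioning gives
$$\nu(S_k>b)\le\frac{S_k(x)+\eta(b)\Lambda_k}{\alpha_k}\le2\eta(b)\,ET+R.\tag{3}$$

## 3. Queue lengths: a rarely crossed level

**Proposition 3.** *For every $\varepsilon>0$ there is an integer $L$, independent of $x$ and $T$, such that*
$$\sum_n\nu(Z_n\ge L)\le\varepsilon\alpha ET+R.$$

*Proof.* Take $b$ with $\eta(b)<1-\rho$, and take $L\ge2$. Both will be chosen at the end.

*Choice of a level.* Let $u(\ell)$ be the expected number of arrivals in $(0,T]$ that raise the length of some queue from $\ell-1$ to $\ell$. Then $\sum_{\ell\ge1}u(\ell)=\Lambda$. Since $\sum_{\ell\le L}1/\ell>\log L$, there is a nonrandom $\ell\in\{1,\dots,L\}$ with
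$$\ell\,u(\ell)\le\Lambda/\log L.\tag{4}$$
Fix this $\ell$, and call a queue *long* when it has at least $\ell$ jobs. Let $U_n$ be the number of upcrossings of $Z_n$ from $\ell-1$ to $\ell$ in $(0,T]$, so that $\sum_nEU_n=u(\ell)$. Let $D_A$ be the amount of time in $[0,T]$ during which all queues in $A$ are long. It suffices to bound
$$Y=\sum_nc_n\,ED_{\{n\}}\ \ge\ \sum_n\nu(Z_n\ge L).$$

*Work done by long queues.* A job present at queue $n$ while it is long is of at least one of three kinds:

- it was there at time 0;
- it was one of the $\ell$ jobs present just after an upcrossing;
- it joined the queue when the queue was already long.

Let $V_n$ be the total service time of jobs of the third kind arriving in $(0,T]$. Up to time $T$ there are at most $\ell U_n$ jobs of the second kind, and for these we use $\sigma_i\le b+(\sigma_i-b)^+$. A long queue works at rate 1, so
$$D_{\{n\}}\le W_n(x)+b\ell U_n+\sum_{t_i\le T,\ i\text{ joins }n}(\sigma_i-b)^++V_n.$$
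Multiply by $c_n\le\kappa$, sum over $n$, and use (2):
$$Y\le\kappa|x|+\kappa b\,\ell u(\ell)+\kappa\eta(b)\Lambda+\sum_nc_nEV_n.\tag{5}$$

*Work sent to long queues.* Let $I_{k,A}$ be the set of arrivals from stream $k$ in $(0,T]$ that find all queues in $A$ long, whatever their own selection sets. This set is predictable. By the shortest queue rule, a job joins a long queue only if every queue in its selection set is long. Since $c_nm_{k,A,n}=\beta_{k,A}$, it follows that
$$\sum_nc_nEV_n\le\sum_{k,A}p_{k,A}\beta_{k,A}\,E|I_{k,A}|.$$
Each period during which all of $A$ is long begins at time 0 or at an upcrossing by a queue in $A$. So the times of $I_{k,A}$ are covered by at most $1+\sum_{n\in A}U_n$ closed intervals of total length $D_A$. (With simultaneous events, some intervals may be single points.) Lemma 2 gives
$$\begin{aligned}(1-\eta(b))\sum_nc_nEV_n&\le\sum_{k,A}p_{k,A}\beta_{k,A}\Big(\alpha_kED_A+b+b\sum_{n\in A}EU_n\Big)\\&\le\rho Y+bK+b\Delta\,u(\ell).\end{aligned}\tag{6}$$
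The term $\rho Y$ comes from applying (S) to the set $B$ of queues that are long at time $t$, and integrating over $t\in[0,T]$.

*Conclusion.* Multiply (5) by $1-\eta(b)\le1$, and insert (6) and (4). Since $T$ is bounded, $Y$ is finite, and we obtain
$$(1-\rho-\eta(b))\,Y\le\Big(\kappa\eta(b)+\frac{(\kappa+\Delta)b}{\log L}\Big)\Lambda+\kappa|x|+bK.$$
By (1), it suffices to choose first $b$ and then $L$ large. ∎

## 4. Workloads: a gap in the job sizes

Call a time interval *quiet* for queue $n$ if the jobs joining $n$ during it have total service time at most $2\Gamma$. From every initial state,
$$P\big((0,\theta]\text{ is quiet for }n\big)\ge h(\theta)/2.\tag{7}$$
To see this, draw in advance, for each potential arrival at $n$, the service time it would have there. Condition on all arrival times and selection sets. On the event in (H), the sum of these service times over $(0,\theta]$ has conditional mean at most $\Gamma$. Markov's inequality gives (7).

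**Proposition 4.** *For every $\varepsilon>0$ and integer $L\ge1$ there is an $M$, independent of $x$ and $T$, such that*
$$\sum_n\nu(Z_n\le L,\ W_n>M)\le\varepsilon\alpha ET+R.$$

*Proof.* Let $G_n(a,b)$ be the set of states in which queue $n$ has at most $L$ jobs, at least one of them has residual service time greater than $b$, and none has residual service time in $(a,b]$. We claim that for every $a\ge0$ there is a $b\ge a+1$ with
$$\sum_n\nu(G_n(a,b))\le\frac\varepsilon L\,\alpha ET+R.\tag{8}$$

Put $\theta=La+2\Gamma+1$. Let $r_n(s)$ be the total service rate given at time $s$ to those jobs at queue $n$ whose residual service times exceed $b-1$.

Suppose that $X(t)\in G_n(a,b)$ and that $(t,t+\theta]$ is quiet for $n$. Call a job *big* if it is at queue $n$ at time $t$ with residual service time greater than $b$. All other jobs at $n$, including those arriving in the interval, need at most $La+2\Gamma=\theta-1$ units of service. The server does not idle while a big job remains, so the big jobs together receive at least one unit of service in the interval. During the first such unit, all their residual service times exceed $b-1$. Hence $\int_t^{t+\theta}r_n(s)\,ds\ge1$.

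By (7) and the Markov property at time $t$,
$$\frac{h(\theta)}2\,P_x\big(t<T,\ X(t)\in G_n(a,b)\big)\le E\Big[\mathbf 1\{t<T\}\int_t^{t+\theta}r_n(s)\,ds\Big].$$
Integrate over $t$ and sum over $n$. Arrival $i$ receives at most $(\sigma_i-b+1)^+$ units of service while its residual service time exceeds $b-1$, so
$$\frac{h(\theta)}{2\theta}\sum_n\nu(G_n(a,b))\le E\sum_n\int_0^{T+\theta}r_n(s)\,ds\le|x|+E\sum_{t_i\le T+\theta}(\sigma_i-b+1)^+.$$
By (2) for the stopping time $T+\theta$, the right side is at most $2\eta(b-1)\,\alpha ET+R$. Since $\theta$ does not depend on $b$, (8) holds for large $b$.

Now choose $0=b_0<b_1<\dots<b_L$ so that (8) holds for each pair $(b_{j-1},b_j)$, and put $M=Lb_L$. If $Z_n\le L$ and $W_n>M$, then some job at $n$ has residual service time greater than $b_L$. There are at most $L-1$ other jobs, so their residual service times miss one of the $L$ intervals $(b_{j-1},b_j]$. The state therefore lies in some $G_n(b_{j-1},b_j)$. Summing (8) over $j$ finishes the proof. ∎

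## 5. Stability

By Propositions 3 and 4, for every $\varepsilon>0$ there is an $M_\varepsilon$ such that, for all $x$ and all bounded stopping times $T$,
$$\sum_n\nu(Z_n+W_n>M_\varepsilon)\le\varepsilon\alpha ET+R.\tag{9}$$

**Proof of Theorem 1.** Take $\varepsilon=1/(4\alpha)$, choose $b>0$ with $2K\eta(b)\le1/4$, and put $M=NM_\varepsilon+Kb$. By (3) and (9),
$$\nu(\{y:|y|>M\})\le\tfrac12ET+R.$$
Let $\tau=\inf\{s\ge\delta:|X(s)|\le M\}$, and take $T=\tau\wedge t$. Then $|X(s)|>M$ for $\delta\le s<T$, so
$$ET-\delta\le\tfrac12ET+R.$$
Thus $E(\tau\wedge t)\le2\delta+C(1+|x|)$, with $C$ independent of $x$, $\delta$ and $t$. Let $t\to\infty$. ∎

**Proof of Theorem A.** It remains only to compare $|x|$ with $\|x\|$. For a job $j$, let $n_j$ be its queue, $\beta_j$ its value of $\beta_{k,A}$, and $w_j$ its residual service time divided by its mean service time. The definition in [1, Section 4] is
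$$\|x\|=\sum_{\text{jobs }j}\beta_j\Big[\psi_Z(Z_{n_j})\min(w_j+\epsilon_2,L_2)+\psi_W(w_j)\Big]+\sum_k\gamma_k(x)\,\psi_A(S_k),$$
where $\gamma_k(x)$ is $1+\epsilon_1/2$ times a weighted average of the numbers $\beta_{k,A}\psi_Z(Z_n)$. We need only these features of the definition:

- $\epsilon_1,\epsilon_2,L_2$ are positive constants;
- $\psi_Z$ lies between two positive constants;
- $\psi_W$ and $\psi_A$ are continuous and nonnegative on $[0,\infty)$, and satisfy $\psi(y)/y\to\infty$ as $y\to\infty$.

Each job therefore contributes at least a constant times $1+w_j$, and $S_k\le C(1+\psi_A(S_k))$. Hence $|x|\le C(1+\|x\|)$. Also, $\|\cdot\|$ is bounded, say by $M'$, on the set $Q=\{x:|x|\le M\}$ of Theorem 1. The set $\{\|x\|\le M'\}$ contains $Q$ and so is reached no later than $Q$. Theorem 1 now gives part 1.

For part 2 we use the criterion of Meyn and Tweedie [6]. Suppose that a closed petite set $Q$ is hit almost surely from every state, and that $\sup_{x\in Q}E_x\inf\{t\ge\delta:X(t)\in Q\}<\infty$ for some $\delta>0$. Then $X$ is positive Harris recurrent.

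Our $Q$ is petite, being a nonempty measurable subset of a petite set. It is closed because $|\cdot|$ is continuous: in the state space of [1], convergence means that the discrete coordinates are eventually constant and the real ones converge. Theorem 1 supplies both hitting conditions. ∎

## 6. Uniform tightness

Let $O_n$ be the greatest age of a job at queue $n$, with $O_n=0$ if the queue is empty.

**Theorem 5.** *Consider a family of networks, each normalized so that $m^{\max}=1$ and each with a stationary distribution $\pi$. Suppose that:*

- *(S) and (H) hold with the same $\rho$, $\Gamma$ and $h$ throughout the family;*
- *$m^{\max}/m^{\min}$ is bounded over the family;*
- *the interarrival and service times, divided by their means, are uniformly integrable over the family.*

*Then, as $M\to\infty$, uniformly over the family,*
$$\frac1N\sum_n\pi(Z_n+W_n+O_n>M)\to0\qquad\text{and}\qquad\max_k\pi(S_k>M)\to0.$$

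This contains [1, Theorem 1.3]. There the networks are also symmetric, so the $N$ terms in the average are equal. The ratio of means is assumed bounded there only for station independent networks, but it equals 1 for symmetric class independent ones. The weighted workloads and ages used in [1] are at most $\kappa W_n$ and $\kappa O_n$.

*Proof.* The constant $M_\varepsilon$ in (9) was chosen using only $\varepsilon,\rho,\Gamma,h$ and upper bounds for $\kappa$, $\eta(\cdot)$ and $\Delta$. The hypotheses let us use one $\kappa$, and one function $\eta$ tending to 0, for the whole family.

To bound $\Delta$, fix $n$ and start with all residual interarrival times less than 1. The first arrivals of the $K$ streams are potential arrivals at $n$ independently, with probabilities $q_k=\sum_{A\ni n}p_{k,A}$. If $J$ counts those that are, then (H) gives
$$2^{-\Gamma}h(1)\le E\,2^{-J}=\prod_k(1-q_k/2)\le\exp\Big(-\tfrac12\sum_kq_k\Big).$$
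Thus $\Delta\le2\log(2^\Gamma/h(1))$, and one $M_\varepsilon$ serves for the whole family. Also, (S) with $B=\{1,\dots,N\}$ gives $\alpha\le\kappa^2N$.

Now fix a network. Take $T=t$ in (9) and (3), divide by $t$, and integrate over $x$ with respect to $\pi$. Before integration the left sides are at most $N$, so we may replace the error $R/t$ by $\min\{N,C(1+|x|)/t\}$. Its integral tends to 0 as $t\to\infty$, by bounded convergence. Therefore
$$\frac1N\sum_n\pi(Z_n+W_n>M_\varepsilon)\le\kappa^2\varepsilon,\qquad\pi(S_k>b)\le2\eta(b).\tag{10}$$

For the ages we use, as in [1, Section 6], that a queue with little work has a chance to empty soon. Put $\theta=M_\varepsilon+2\Gamma+1$, and let $y>0$. Suppose that $W_n\le M_\varepsilon$ and $O_n>y$ at time $s$, and that $(s,s+\theta]$ is quiet for $n$. Then $s$ lies within $\theta$ of the end of a busy period of queue $n$. That period either was in progress at time 0 or has already lasted longer than $y$. Such times $s\in[0,t]$ therefore have total measure at most $\theta(1+t/y)$. By stationarity and (7),
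$$t\,\frac{h(\theta)}2\,\pi(W_n\le M_\varepsilon,\ O_n>y)\le\theta(1+t/y).$$
Letting $t\to\infty$ gives
$$\pi(W_n\le M_\varepsilon,\ O_n>y)\le\frac{2\theta}{h(\theta)\,y}.$$
Combine this with (10), taking first $\varepsilon$ small and then $y$ large. ∎
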